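\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\epsilon}
\newcommand{\so}{\mathbf s}
\newcommand{\ta}{\mathbf t}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\wcat}{wcat}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The minimal number of critical orbits of a proper Lie groupoid}
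\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the Lusternik-Schnirelmann inequality for compact orbifolds by an equality, valid for every proper Lie groupoid with compact orbit space: the least number of critical orbits of a smooth function is the least length of a cellular decomposition. This number is at least the size of a smallest atlas of linear charts, which is at least Colman's category. The atlas bound is attained after multiplying by a line, but not always before. In each even dimension $n\ge4$ we construct an orbifold of category $2$ that needs at least $n$ charts. We also disprove Colman's conjecture on the weighted category.
\end{abstract}

\maketitle

\section{Introduction}

Lusternik and Schnirelmann \cite{LS} showed that a smooth function on a closed manifold $M$ has at least $\cat M$ critical points, where $\cat M$ is the size of a smallest covering of $M$ by open sets that contract in $M$. We keep this normalization, so a point has category $1$.

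Their theorem has been carried over to actions of compact groups \cite{Fa,CP,Ma}, to proper actions \cite{ALQ} and to Riemannian foliations \cite{HT}. Colman \cite{Col} defined a category $\cat\G$ for every Lie groupoid $\G$ and proved that it bounds the number of critical points when $\G$ presents a compact orbifold. Her invariant was later formulated for differentiable stacks \cite{ACN}, and identified with the equivariant category for actions of finite groups \cite{AC}. All these lower bounds are homotopy invariants. For nondegenerate functions on groupoids there is a separate theory \cite{OV}.

For manifolds there are also geometric estimates. Takens \cite{Ta} constructed functions from fillings by balls. Singhof \cite{Si} and Gavrila \cite{Ga} studied coverings by balls, and Cornea \cite{Cor} related critical points to cone decompositions. The closest result to ours is due to Sadykov and Trunov \cite{ST}. In dimension at least $6$, they proved that the least size of a filling by balls is the least number of critical points among those functions whose critical points all have cylindrical ball neighborhoods.

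Our aim is to find the exact value of $\Crit\G$, the least number of critical orbits of a smooth function on $\G$. We introduce two Morita invariants. The \emph{atlas number} $\at\G$ is the least number of open sets covering the orbit space, each equivalent to a linear representation of a compact group. A compact set is \emph{cellular} if it has arbitrarily small neighborhoods of this kind. The \emph{cellular category} $\cell\G$ is the least number of layers into which the orbit space can be cut by smooth hypersurfaces, so that each layer is a cylinder away from one cellular set.

Our main result, Theorem \ref{main}, is that every proper Lie groupoid with compact orbit space satisfies
\[
\cat\G\ \le\ \at\G\ \le\ \cell\G\ =\ \Crit\G .
\]
There is no restriction on the dimension, the isotropy groups or the nature of the critical orbits. The theorem also says which isotropy representations can occur at the critical orbits. Without properness even the inequality $\cat\G\le\Crit\G$ fails.

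The gain over Colman's bound can be arbitrarily large. For every even $n\ge4$ we construct a closed $n$-dimensional orbifold with $\cat\G=2$ and $\at\G\ge n$ (Theorem \ref{knot}). It has the Morita homotopy type of an orbifold carrying a function with two critical points. Thus no homotopy invariant lower bound can exceed $2$ on it.

One would like the simpler formula $\Crit\G=\at\G$. We show that the atlas bound is always attained after one stabilization: there is a function on $\G\times\R$, equal to $f(x)+t^2$ outside a compact set, with exactly $\at\G$ critical orbits (Theorem \ref{stable}). Without stabilization the formula is false, even for manifolds. A certain $S^3$-bundle over $S^7$ is covered by three balls, but every smooth function on it has at least four critical points (Theorem \ref{bundle}). We do not decide whether, for manifolds, cellular sets can be traded for balls, as the conjecture of \cite{ST} predicts in dimensions other than $4$ and $5$.

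Colman also introduced a weighted category and conjectured that it equals the category of the inertia groupoid. We show that the difference is unbounded on effective $3$-dimensional orbifolds (Theorem \ref{weighted}).

Section 2 fixes the language and collects what we need about flows. Section 3 defines the two invariants and shows how to shrink a cellular set to a point. Section 4 contains the orbifold examples and the counterexample to the conjecture. Section 5 proves the main theorem and settles the relation between the atlas number and critical points.

\section{Recollections on proper Lie groupoids}

\subsection{Functions and charts}
Manifolds are Hausdorff and second countable. A Lie groupoid $\G$ has objects $G_0$, arrows $G_1$, and source and target maps $\so,\ta$. It is \emph{proper} if $(\so,\ta)\colon G_1\to G_0\times G_0$ is proper. Orbifolds are presented by the proper groupoids with discrete isotropy. Unless we say otherwise, $\G$ is proper, $X=|\G|$ is its orbit space and $\pi\colon G_0\to X$ is the projection. The space $X$ is locally compact, Hausdorff and second countable, and $\pi$ is open.

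It is convenient to work in $X$. A function $f$ on an open subset of $X$ is \emph{smooth} if $f\pi$ is smooth. Smooth functions on $X$ are the same as generalized maps $\G\to\R$. If $d(f\pi)$ vanishes at one point of an orbit, then it vanishes along the orbit, and the corresponding point of $X$ is \emph{critical}. We write $\Crit\G$ for the least number of critical points of a smooth function on $X$. Minima of this kind are taken in $\mathbb N\cup\{\infty\}$.

Open subsets of $X$ and regular level sets are orbit spaces of restrictions of $\G$, and $X\times\R$ is the orbit space of $\G\times\R$. By a \emph{diffeomorphism} between orbit spaces we mean a homeomorphism induced by a Morita equivalence. The \emph{type} of a point is the isomorphism class of its isotropy group together with its representation on the normal space to the orbit. Diffeomorphisms preserve smooth functions, critical points and types.

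\begin{definition}
A \emph{chart} is an open set $U\subset X$ with a Morita equivalence between $\G|_U$ and a translation groupoid $K\ltimes V$, where $V$ is an orthogonal representation of a compact Lie group $K$. Its \emph{center} is the point corresponding to $0$, and its type is the type of the center.
\end{definition}

We write $U=V/K$, and we denote by $r_U\colon U\to[0,\infty)$ the function induced by the square of the norm. It is smooth and proper, and its only critical point is the center. By the linearization theorem \cite{Zu,CS}, every point of $X$ is the center of arbitrarily small charts. In particular $X$ has smooth bump functions and partitions of unity.

\subsection{Vector fields and flows}
A \emph{vector field} on $\G$ is a pair $\xi=(\xi_0,\xi_1)$ of vector fields on $G_0$ and $G_1$ that form a morphism $\G\to T\G$. If $f$ is a smooth function on $X$, then so is $\xi f$, and $f\xi$ is again a vector field. We call $\xi$ \emph{gradient-like} for $f$ if $\xi_0$ vanishes over the critical points and $\xi f>0$ elsewhere.

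\begin{lemma}
Every smooth function has a gradient-like vector field.
\end{lemma}

\begin{proof}
This is the usual averaging construction. A proper groupoid has a smooth, left invariant, properly supported family of probability measures $\mu^x$ on the fibers $\ta^{-1}(x)$; see \cite{CS}. Choose Riemannian metrics on $G_0$ and $G_1$. Let $v$ be the gradient of $f\pi$ and let $\tilde v$ be its lift along $\so$ orthogonal to the fibers. Using the operations of $T\G$, put
\[
\xi_0(x)=\int d\ta(\tilde v(h))\,d\mu^x(h),\qquad
\xi_1(g)=\int \tilde v(gh)\cdot\tilde v(h)^{-1}\,d\mu^{\so(g)}(h).
\]
These operations are linear, so left invariance shows that $\xi$ is a morphism. Since $f\pi\ta=f\pi\so$, we have $d(f\pi)(\xi_0(x))=\int|v(\so(h))|^2\,d\mu^x(h)$. Hence $\xi$ is gradient-like.
\end{proof}

The next lemma is a form of Hepworth's existence theorem for flows \cite{He}.

\begin{lemma}\label{flow}
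Let $X$ be compact and let $\xi$ be a vector field on $\G$. There is a flow $\varphi_t$ on $X$ whose trajectories are locally the projections of integral curves of $\xi_0$. The map $(x,t)\mapsto(\varphi_t(x),t)$ is a diffeomorphism of $X\times\R$. In particular each $\varphi_t$ takes charts to charts of the same type.
\end{lemma}

\begin{proof}
Choose a relatively compact open set $A\subset G_0$ meeting every orbit, and $\e>0$ such that the local flow $\phi_t$ of $\xi_0$ is defined on $A$ for $|t|<\e$. By properness, an integral curve of $\xi_1$ exists for as long as the integral curves of $\xi_0$ through its source and target do. The local flows commute with the groupoid operations. Hence, for $|t|<\e$, the maps $\phi_t$ descend to homeomorphisms $\varphi_t$ of $X$, and these extend to a flow by the group law. The map $(x,t)\mapsto(\phi_t(x),t)$ gives an isomorphism from $\G|_A\times(-\e,\e)$ onto the restriction of $\G\times(-\e,\e)$ to an open set meeting every orbit. This proves the assertion for $|t|<\e$.

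Now write $t=\sum a_i(t)$, where the $a_i$ are smooth, have locally finite supports and satisfy $|a_i|<\e$. Each map $(x,t)\mapsto(\varphi_{a_i(t)}(x),t)$ is induced by a Morita equivalence over $\R$ that is the identity where $a_i$ vanishes. Over a bounded interval only finitely many of these are nontrivial. Their composite is therefore a well defined Morita equivalence, and it induces the required map.
\end{proof}

We will repeatedly use a standard fact about flows on compact spaces. If $f$ is monotone along a trajectory, then $\xi f$ vanishes at all its limit points, in both time directions.

\subsection{The category of a groupoid}
In this subsection $\G$ need not be proper. Following \cite{Col}, an open set $U\subset|\G|$ is \emph{categorical} if the inclusion $\G|_U\to\G$ is Morita homotopic to a generalized map with image in a single orbit. It then factors, up to Morita homotopy, through a groupoid $\bullet^K$ with one object, and one may take for $K$ the isotropy group of that orbit. The category $\cat\G$ is the least number of categorical sets covering $|\G|$. It is an invariant of the Morita homotopy type. It is the classical category for a manifold, and for an orbifold it is at least the category of the orbit space \cite{Col}.

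Let $\Lambda\G$ be the space of arrows with $\so(g)=\ta(g)$, modulo conjugation. It is the orbit space of the inertia groupoid $\wedge\G$.

\begin{lemma}\label{loops}
If a categorical set $U$ factors through $\bullet^K$, then $\Lambda(\G|_U)\to\Lambda\G$ factors up to homotopy through the map $\Lambda(\bullet^K)\to\Lambda\G$ induced by a homomorphism from $K$ to an isotropy group of $\G$.
\end{lemma}

\begin{proof}
The functor $\Lambda$ takes essential equivalences to homeomorphisms. A strong homotopy in the sense of \cite{Col} is a morphism defined on $\cK\times\mathcal I_S$, where $\mathcal I_S$ is equivalent to $[0,1]$. Since $\Lambda(\cK\times\mathcal I_S)=\Lambda\cK\times[0,1]$, it induces an ordinary homotopy. Hence $\Lambda$ takes essential homotopy equivalences to homotopy equivalences. Apply it to the diagram that defines the Morita homotopy.
\end{proof}

\section{Atlases and cellular decompositions}

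\subsection{The atlas number}

\begin{definition}
For $A\subset X$, let $\at(A,\G)$ be the least number of charts of $X$ needed to cover $A$. The \emph{atlas number} of $\G$ is $\at\G=\at(X,\G)$.
\end{definition}

For a manifold this is the least size of a covering by open sets diffeomorphic to Euclidean space.

\begin{prop}\label{catat}
We have $\cat\G\le\at\G$.
\end{prop}

\begin{proof}
Multiplication by $t\in[0,1]$ is a strong homotopy from the identity of $K\ltimes V$ to a morphism with image $\bullet^K$. Composing with the Morita equivalence of a chart shows that the chart is categorical.
\end{proof}

\subsection{Cellular sets}

\begin{definition}
A nonempty compact set $C\subset X$ is \emph{cellular} if every neighborhood of $C$ contains a chart that contains $C$.
\end{definition}

Points and closed balls $\{r_U\le R\}$ are cellular. The following lemma adapts Brown's shrinking argument \cite{Br} to groupoids.

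\begin{lemma}\label{shrink}
Let $C$ be cellular and let $N$ be a neighborhood of $C$.
\begin{enumerate}
\item All sufficiently small charts containing $C$ have the same type. We call it the \emph{type of $C$}.
\item There are a point $p$ of this type and a continuous map $\kappa\colon X\to X$, equal to the identity outside a compact subset of $N$, such that $\kappa^{-1}(p)=C$ and $\kappa\colon X\setminus C\to X\setminus\{p\}$ is a homeomorphism and a local diffeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the charts between $C$ and $N$, choose $U=V/K$ for which the pair $(\dim K,|\pi_0K|)$ is lexicographically least. For $A\subset U$ write $\tilde A$ for its preimage in $V$.

Let $U'$ be a chart with $C\subset U'\subset U$, and let $o\in V$ lie over its center. The group of $U'$ is isomorphic to the stabilizer of $o$. By minimality this stabilizer is all of $K$. Thus $U'$ has the type of $U$, which proves (1). Moreover $r_{U'}$ lifts to a proper, nonnegative, invariant function on $\tilde U'$ whose only critical point is $o$. Its negative gradient flow, cut off by an invariant function, moves any compact subset of $\tilde U'$ into any neighborhood of $o$. It does so by equivariant diffeomorphisms with compact support in $\tilde U'$.

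Choose charts $U_i\subset U$, $i\ge1$, with intersection $C$ and with $\overline{U_{i+1}}$ a compact subset of $U_i$. Put $\kappa_0=\mathrm{id}_V$. By the previous paragraph we can choose inductively an equivariant diffeomorphism $\sigma_i$, compactly supported in $\tilde U_i$, such that for $\kappa_i=\kappa_{i-1}\sigma_i$ the set $D_i=\kappa_i(\tilde U_{i+1})$ has diameter less than $1/i$.

For $m\ge i$ we have $\kappa_m=\kappa_i$ outside $\tilde U_{i+1}$ and $\kappa_m(\tilde U_{i+1})=D_i$. Hence $\overline{D_{i+1}}\subset D_i$, and the invariant sets $D_i$ intersect in a single point $\tilde p$, which is fixed by $K$. The maps $\kappa_i$ converge uniformly. Their limit is equivariant, sends $\tilde C$ to $\tilde p$, and maps $V\setminus\tilde C$ diffeomorphically onto $V\setminus\{\tilde p\}$. Pass to $U$ and extend by the identity.
\end{proof}

\subsection{The cellular category}

\begin{definition}\label{dec}
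Let $X$ be compact. Let $g\colon X\to(0,k)$ be a smooth function having $1,\dots,k-1$ as regular values, and put $W_j=g^{-1}[j-1,j]$. A \emph{cellular decomposition of length $k$} consists of such layers $W_1,\dots,W_k$ and of cellular sets $C_j\subset W_j$ such that each $W_j\setminus C_j$ is a cylinder.

The last condition means that there are an orbit space $H_j$ of a proper Lie groupoid, possibly empty, and a diffeomorphism $e_j$ from $H_j\times\R$ onto an open subset of $X$, such that
\begin{enumerate}
\item $ge_j(y,t)-(j-1)$ has the sign of $t$, and $ge_j(y,t)-j$ has the sign of $t-1$;
\item $e_j(H_j\times[0,1])=W_j\setminus C_j$.
\end{enumerate}
The \emph{cellular category} $\cell\G$ is the least length of a cellular decomposition.
\end{definition}

The function $g$ serves only to mark the layers, and nothing is assumed about its critical points inside them. Condition (1) forces $H_1=H_k=\emptyset$, so $W_1=C_1$ and $W_k=C_k$. Both $\at\G$ and $\cell\G$ are Morita invariant by construction.

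\begin{example}
The teardrop orbifold is a union of two closed balls along their common boundary, which gives a decomposition of length $2$. On a manifold, a handle decomposition gives a cellular decomposition in which $C_j$ is the union of the core and the cocore of the $j$-th handle, extended across the layer. In general a cellular set may contain many handles.
\end{example}

\section{Orbifolds}

\subsection{Category two and large atlas number}
Our examples are open books of the kind that arise from Zeeman's twist spinning \cite{Ze} and from Giffen's counterexamples to the generalized Smith conjecture \cite{Gi}.

\begin{theorem}\label{knot}
For every even $n\ge4$ there is a closed effective orbifold $\G=\Z_q\ltimes Y$ of dimension $n$ with
\[
\cat\G=2,\qquad \at\G\ge n .
\]
It is Morita homotopy equivalent to an orbifold $\cK$ with $\Crit\cK=2$.
\end{theorem}

\begin{proof}
\emph{Construction.} Write $n=2d$. Choose a prime $\ell\equiv1\pmod d$, an element $a$ of order $d$ in $\F_\ell^\times$, and a prime $q$ not dividing $d$. Let $\zeta=e^{2\pi i/\ell}$, and let $L$ be the lens space obtained by dividing $S^{2d-1}\subset\C^d$ by
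\[
\tau=\mathrm{diag}(\zeta,\zeta^a,\dots,\zeta^{a^{d-1}}).
\]
The cyclic shift $\sigma(z_0,\dots,z_{d-1})=(z_1,\dots,z_{d-1},z_0)$ satisfies $\sigma\tau\sigma^{-1}=\tau^a$. So it induces an orientation preserving diffeomorphism of $L$. Isotope this to a diffeomorphism $h$ that is the identity near a closed disc, and let $P$ be the complement of the interior of the disc.

We have $\pi_1P=\Z_\ell$. The reduced homology of $P$ is $\Z_\ell$ in the degrees $2j-1$ with $1\le j\le d-1$, and is zero otherwise. The map $h$ acts on $H_{2j-1}(P)$ as multiplication by $a^j$.

Define $T(x,t)=(h(x),t+1)$ on $P\times\R$. For $r\ge1$ form the closed oriented $n$-manifold
\[
Y_r=\big((P\times\R)/\langle T^r\rangle\big)\ \cup\ \big(S^{n-2}\times D^2\big),
\]
gluing along $S^{n-2}\times\R/r\Z$. The map $T$, extended by a rotation of $D^2$, generates a smooth action of $\Z_r$ on $Y_r$. This action fixes $S=S^{n-2}\times\{0\}$ and is free elsewhere, and its quotient is homeomorphic to $Y_1$. By van Kampen's theorem,
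\begin{equation}\label{pi1}
\pi_1Y_r=\Z_\ell/(a^r-1)\Z_\ell .
\end{equation}
We take $\G=\Z_q\ltimes Y_q$, so that $X=Y_1$.

\emph{The category.} For $1\le j\le d-1$ we have $a^{qj}\ne1$. Hence $Y_q$ is simply connected, and by the Wang sequence $(P\times\R)/\langle T^q\rangle$ has the homology of a circle. Gluing in $S^{n-2}\times D^2$ adds a $2$-cell that kills this circle, and an $n$-cell. Thus $Y_q$ is a homotopy sphere.

Let $V$ be the tangent representation at a point of $S$, and let $S^V$ be its one-point compactification. Collapsing the complement of an invariant disc gives an equivariant map $Y_q\to S^V$. It has degree one, both on the whole space and on the fixed spheres. Both spaces are $\Z_q$-CW complexes \cite{Il}, so the map is an equivariant homotopy equivalence by the equivariant Whitehead theorem. The maps and homotopies can be taken smooth \cite[VI.4]{Bre}. Hence $\G$ is Morita homotopy equivalent to $\cK=\Z_q\ltimes S^V$. The orbit space of $\cK$ is a sphere covered by two charts, so $\cat\G=\cat\cK=2$. The height function shows that $\Crit\cK=2$.

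\emph{The atlas number.} Consider the other branched covering $\varpi\colon Y_d\to Y_1=X$. We claim that for every chart $U$ of $\G$ the components of $\varpi^{-1}(U)$ are contractible.

If the center of $U$ is not in $S$, then $U$ is a Euclidean space disjoint from $S$, and the claim is clear. Otherwise, consider the radial contraction of $U$. It preserves $U\cap S$, and it preserves $U\setminus S$ until the last instant. It lifts over $U\setminus S$ because $\varpi$ is a covering there, and it lifts uniquely wherever its value lies in $S$. The lift is continuous at these last points, since $\varpi$ is a closed map with one-point fibers over $S$. So $\varpi^{-1}(U)$ is contractible.

Use coefficients in $\F_\ell$, and let $\beta$ be the Bockstein. By \eqref{pi1} there is a class $u\in H^1(Y_d)$ that restricts to a generator of $H^1(P)$. The class $(\beta u)^{d-1}$ is nonzero, since its restriction to the punctured lens space $P$ is nonzero. By Poincar\'e duality there is $w\in H^2(Y_d)$ with $(\beta u)^{d-1}w\ne0$.

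We finish with the weight argument of Fadell and Husseini \cite{FH}. Let $A$ and $A'$ be preimages of charts. Then $u|_{A\cup A'}$ is the Mayer-Vietoris coboundary of a class in $H^0(A\cap A')$. That class lifts to integer coefficients, so $\beta u$ vanishes on $A\cup A'$. Also $w$ vanishes on the preimage of any chart. If $2d-1$ charts covered $X$, we could group them into $d-1$ pairs and one more chart, and conclude that $(\beta u)^{d-1}w=0$. Hence $\at\G\ge2d$.
\end{proof}

\subsection{The weighted category}
The \emph{weight} of a categorical set of an orbifold is the number of conjugacy classes of a group $K$ of least order such that the set factors through $\bullet^K$. The weighted category $\wcat\G$ is the least total weight of a categorical covering with $\cat\G$ members. It is conjectured in \cite[Section 6.2]{Col} that $\wcat\G=\cat\wedge\G$.

\begin{theorem}\label{weighted}
For every odd prime $p$ there is a closed effective $3$-dimensional orbifold $\G$ with $\wcat\G\ge\cat\wedge\G+2(p-1)$.
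\end{theorem}

\begin{proof}
Let the dihedral group of order $2p$ act on $S^1\times S^2\subset\C\times\C\times\R$ by
\[
\rho(u,z,s)=(u,e^{2\pi i/p}z,s),\qquad \sigma(u,z,s)=(-u,\bar z,s).
\]
Let $\G$ be the translation groupoid and put $c=\cat\G$, which is finite by Proposition \ref{catat}. The reflections have no fixed points. The singular set consists of two circles, corresponding to $s=\pm1$, with isotropy $\Z_p$.

Since $\sigma$ conjugates $\rho^i$ to $\rho^{-i}$, there are $(p-1)/2$ twisted sectors over each singular circle. Each is equivalent to the trivial action of $\Z_p$ on a circle, and is covered by two charts. The remaining component of $\wedge\G$ is $\G$ itself. Therefore
\[
\cat\wedge\G\le c+2(p-1).
\]

Now apply Lemma \ref{loops} to a categorical set $U$. It cannot meet both singular circles, because the nontrivial elements of one isotropy group lie in sectors over one circle only. It cannot contain a whole singular circle, because a twisted sector is a component of $\Lambda\G$ homeomorphic to a circle and does not contract in $\Lambda\G$. So at least four members of any categorical covering meet the singular set.

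Let $U$ be one of them and let $K$ be a group of least order through which it factors. Then $|K|\le p$, and by the same lemma $K$ has a nontrivial homomorphism to $\Z_p$. Thus $K=\Z_p$ and $U$ has weight $p$. It follows that $\wcat\G\ge c+4(p-1)$.
\end{proof}

\section{Critical points}

\subsection{From functions to atlases}
We begin with the atlas form of the Lusternik-Schnirelmann inequality. It does not require the critical points to be isolated.

\begin{prop}\label{ineq}
Let $X$ be compact, let $f$ be smooth, and let $\Sigma_c$ be the set of critical points at the level $c$. Then
\[
\at\G\le\sum_{c\in\R}\at(\Sigma_c,\G).
\]
In particular $\at\G\le\Crit\G$.
\end{prop}

\begin{proof}
We may assume that there are finitely many critical values. Let $\varphi_t$ be the flow of a gradient-like field, and write $X^b=\{f\le b\}$. It suffices to show that
\[
\at(X^b,\G)\le\at(X^a,\G)+\at(\Sigma_c,\G)
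\]
when $a<c<b$ and $c$ is the only critical value in $[a,b]$.

Let $U\supset\Sigma_c$ be a union of $\at(\Sigma_c,\G)$ charts. Let $Z$ be the compact set of those $x\in X^b$ with $f(\varphi_{-t}x)\ge c$ for all $t\ge0$. The compact sets $\varphi_{-t}(Z)$ decrease as $t$ grows. A point of their intersection has its whole trajectory in $f^{-1}[c,b]$. Along that trajectory $f$ tends to $c$ in both directions, so the point belongs to $\Sigma_c$. Hence $Z\subset\varphi_T(U)$ for some $T$.

The backward trajectory of each point of $X^b\setminus\varphi_T(U)$ falls below the level $c$, and hence below the level $a$. This set is compact, so it lies in $\varphi_{T'}(X^a)$ for some $T'$. Thus $X^b\subset\varphi_T(U)\cup\varphi_{T'}(X^a)$, and the claim follows from Lemma \ref{flow}.
\end{proof}

\subsection{From functions to decompositions}

\begin{prop}\label{direct}
Let $X$ be compact. If a smooth function has exactly $k$ critical points, then there is a cellular decomposition of length $k$ whose cellular sets have the types of these points.
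\end{prop}

\begin{proof}
Let $f$ be the function. Add to it small multiples of bump functions that are constant near each critical point. Differentiating along a gradient-like field shows that this does not change the critical set. So we may assume that the critical values are distinct. After composing with a diffeomorphism of $\R$, we may assume that the critical points $p_1,\dots,p_k$ satisfy $f(p_j)=j-\frac12$. We take $g=f$. Let $\xi$ be gradient-like for $f$, with flow $\varphi_t$.

Fix $j$, and write $p=p_j$ and $c=j-\frac12$. Put $H=f^{-1}(c)\setminus\{p\}$. The diffeomorphism of Lemma \ref{flow} takes $H\times\R$ onto
\[
\{(x,t)\in (X\setminus\{p\})\times\R\ :\ f(\varphi_{-t}x)=c\}.
\]
The defining function has nonzero $t$-derivative along this set, and each line $\{x\}\times\R$ meets the set at most once. By the implicit function theorem, it is the graph of a smooth function on an open set $O\subset X$. Therefore $(y,t)\mapsto\varphi_t(y)$ is a diffeomorphism $H\times\R\to O$.

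Along the trajectory of a point $y\in H$, the function $f$ increases strictly from a critical value below $c$ to a critical value above $c$. So the trajectory crosses the levels $j-1$ and $j$ at unique times $t_-(y)<t_+(y)$, which depend smoothly on $y$. Put
\[
e_j(y,t)=\varphi_{(1-t)t_-(y)+t\,t_+(y)}(y),\qquad C_j=W_j\setminus O .
\]
Conditions (1) and (2) of Definition \ref{dec} hold. The set $C_j$ is compact, and it meets the level $c$ only in $p$.

It remains to show that $C_j$ is cellular. Let $N$ be an open neighborhood of it, and let $\chi\ge0$ be a smooth function supported in $N$ and equal to $1$ on $C_j$. Let $\gamma_t$ be the flow of $-\chi\,(f-c)\,\xi$. It preserves $N$. It moves points along the trajectories of $\xi$ and does not increase $|f-c|$, so $\gamma_t(C_j)\subset C_j$ for $t\ge0$.

On $C_j$ the derivative of $(f-c)^2$ along this flow is $-2(f-c)^2\,\xi f$, which is negative except at $p$. So $(f-c)^2$ tends to $0$ in both directions along any full trajectory contained in $C_j$, and that trajectory is $\{p\}$. Hence the decreasing compact sets $\gamma_t(C_j)$ have intersection $\{p\}$. If $U\subset N$ is a chart centered at $p$, then $\gamma_T(C_j)\subset U$ for some $T$. Thus $\gamma_{-T}(U)$ is a chart, of the type of $p$, that lies between $C_j$ and $N$.
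\end{proof}

\subsection{From decompositions to functions}
The next proposition concentrates the critical points in a cellular set into a single one. The idea of merging critical points goes back to Takens \cite{Ta}. Our proof sums a series of Lyapunov functions, in the manner of Conley \cite{Con}. Here $X$ need not be compact.

\begin{prop}\label{merge}
Let $F$ be a smooth function on $X$ that is proper and bounded below. Let $C_1,\dots,C_k$ be disjoint cellular sets whose union contains all its critical points, and suppose that $F$ is constant on each $C_j$. Then there is a smooth function, equal to $F$ outside a compact set, with exactly $k$ critical points. Their types are those of $C_1,\dots,C_k$.
\end{prop}

\begin{proof}
Put $C=\bigcup C_j$. Let $\xi$ be gradient-like for $F$, and fix $T>\max F(C)$.

Let $x\notin C$ with $F(x)\le T$. Choose a bump function $b\ge0$, compactly supported in $X\setminus C$, with $b(x)=1$. Choose $\e\in(0,1)$ so that $\xi(F+\e b)>0$ on $X\setminus C$ and $F(x)+\e\notin F(C)$. Let $\psi$ be a nondecreasing smooth function with $\psi'(F(x)+\e)>0$ and with $\psi'$ supported in $(-\infty,T+1)\setminus F(C)$. Then $\Phi=\psi(F+\e b)$ has the following properties:
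\begin{enumerate}
\item $\xi\Phi\ge0$ everywhere, and $\xi\Phi>0$ at $x$;
\item $\Phi$ is constant near each $C_j$, and constant on $\{F\ge T+1\}$.
\end{enumerate}
Choose countably many such functions $\Phi_1,\Phi_2,\dots$ so that the open sets $\{\xi\Phi_i>0\}$ cover $\{F\le T\}\setminus C$. Put also $\Phi_0=\psi_0(F)$, where $\psi_0$ vanishes on $(-\infty,T]$, has positive derivative on $(T,\infty)$, and has derivative $1$ on $[T+1,\infty)$.

Applying Lemma \ref{shrink} in disjoint neighborhoods, we obtain a proper map $\kappa$ that collapses each $C_j$ to a point $p_j$ of the same type. Each $\Phi_i$ is constant near each $C_j$. Hence $\Phi_i=\Phi_i'\kappa$, where $\Phi_i'$ is smooth on $X$ and constant near each $p_j$.

Since $C^\infty(G_0)$ is a Fr\'echet space, there are numbers $\e_i>0$, with $\e_0=1$, such that both $\sum\e_i\Phi_i$ and $F'=\sum\e_i\Phi'_i$ converge in it. Every $p_j$ is critical for $F'$. On $X\setminus C$ we have $\xi(F'\kappa)=\sum\e_i\,\xi\Phi_i>0$, so $F'$ has no other critical points. Outside a compact set $F'-F$ is a constant, which we subtract.
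\end{proof}

\begin{prop}\label{converse}
Let $X$ be compact. Given a cellular decomposition of length $k$, there is a smooth function with exactly $k$ critical points, whose types are those of the cellular sets.
\end{prop}

\begin{proof}
We first separate the layers. Choose $\delta\in(0,\frac14)$ so that no critical value of $g$ is within $2\delta$ of an integer, and let $\xi$ be gradient-like for $g$. For a given $j$, let $\lambda$ be a smooth function on $\R$, supported within $2\delta$ of $\{j-1,j\}$, equal to $1$ on $[j-1,j-1+\delta]$ and to $-1$ on $[j-\delta,j]$. The flow of $\lambda(g)\,\xi/(\xi g)$ covers a flow on $\R$. At time $\delta$ it takes $W_j$ onto $g^{-1}(I_j)$, where $I_j=[j-1+\delta,j-\delta]$. Replace $W_j$, $C_j$ and $e_j$ by their images. Definition \ref{dec} then holds with the endpoints of $I_j$ in place of $j-1$ and $j$. The layers are now disjoint, and $g$ has no critical point outside their interiors.

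Let $\theta=\psi(g)$, where $\psi'$ vanishes on $\bigcup I_j$ and is positive elsewhere. Then $\theta$ is constant on each $W_j$ and has no critical point outside $\bigcup W_j$. We will perturb it along the cylinders.

Use $e_j$ as coordinates $(y,t)$. The function $g$ is constant and regular along $t=0$ and along $t=1$. So condition (1) of Definition \ref{dec} gives $\partial_tg>0$ there. Choose countably many compactly supported smooth functions $b_i\ge0$ on $H_j$ with no common zero. For each $i$ choose $\eta_i>0$ such that on
\[
Q_i=\supp b_i\times[-\eta_i,1+\eta_i]
\]
we have $j-1<g<j$, and $\partial_tg>0$ whenever $t\notin[0,1]$. On $Q_i$ the derivative $\partial_t\theta$ is then zero for $t\in[0,1]$ and positive otherwise.

Let $\tau_i$ be a smooth function supported in $[-\eta_i,1+\eta_i]$ with $\tau_i'=1$ near $[0,1]$. Put $u_i=b_i(y)\tau_i(t)$, extended by zero to $X$. The set where $\partial_tu_i<0$ lies in a compact set on which $\partial_t\theta>0$. So we can choose $\e_i>0$, $i\ge1$, such that
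\[
\e_i\,\partial_tu_i\ge-2^{-i-1}\,\partial_t\theta\quad\text{on }Q_i,
\]
and such that $\sum\e_iu_i$ converges in $C^\infty(G_0)$. Do this for every $j$, and let $F$ be the sum of $\theta$ and these $k$ series. The $j$-th series lives in $g^{-1}(j-1,j)$, so different series do not interact.

On $W_j\setminus C_j$ we have $\partial_tF=\sum\e_ib_i>0$. At a point outside $\bigcup W_j$ that lies in some $Q_i$, we have $\partial_tF\ge\frac12\partial_t\theta>0$. At all other points outside $\bigcup W_j$, we have $dF=d\theta\ne0$. Finally, $C_j$ does not meet the image of $e_j$, so $F=\theta$ is constant on $C_j$. Proposition \ref{merge} now applies.
\end{proof}

\subsection{The Lusternik-Schnirelmann theorem as an equality}

\begin{theorem}\label{main}
Let $\G$ be a proper Lie groupoid with compact orbit space, for instance a compact orbifold. Then
\[
\cat\G\le\at\G\le\cell\G=\Crit\G .
\]
More precisely, there is a smooth function with exactly $k$ critical orbits, of prescribed types, if and only if there is a cellular decomposition of length $k$ whose cellular sets have these types.
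\end{theorem}

\begin{proof}
The last statement, and with it the equality, follows from Propositions \ref{direct} and \ref{converse}. The inequalities follow from Propositions \ref{catat} and \ref{ineq}.
\end{proof}

Since the types are preserved, the theorem also gives the exact minimum of every weighted count. For instance, among functions on a compact orbifold with finitely many critical points, the least total number of conjugacy classes in the isotropy groups of these points equals the least such total over cellular decompositions.

\begin{corollary}
Every smooth function on the orbifold of Theorem \ref{knot} has at least $n$ critical points. In particular $\Crit$ is not an invariant of the Morita homotopy type of closed orbifolds, and it is not bounded by any function of the category.
\end{corollary}

\begin{remark}
Properness cannot be dropped. Let $J\subset S^1$ be a union of $m$ disjoint open arcs. In the trivial bundle of groups $\Z_2\times S^1$, consider the open subgroupoid $\G$ formed by the units and the arrows over $J$. It is \'etale and Hausdorff, with finite isotropy and orbit space $S^1$, and $\Crit\G=2$. But $\Lambda\G=S^1\sqcup J$, so by Lemma \ref{loops} a categorical set meets at most one of the arcs. Hence $\cat\G\ge m$.
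\end{remark}

\subsection{Stabilization}
The charts of an atlas overlap, whereas Proposition \ref{merge} needs disjoint sets. One extra dimension is enough to pull them apart. For homotopy theoretic results in a similar spirit on manifolds with boundary, see \cite{Cor}.

\begin{theorem}\label{stable}
Let $\G$ be a proper Lie groupoid with compact orbit space $X$. There is a smooth function on $X\times\R$ with exactly $\at\G$ critical points that is equal, outside a compact set, to $f(x)+t^2$ for a smooth function $f$ on $X$.
\end{theorem}

\begin{proof}
Let $U_1,\dots,U_k$ be charts covering $X$, with $k=\at\G$, and write $r_j=r_{U_j}$. If the numbers $R_j$ are large, the closed balls $B_j=\{r_j\le R_j\}$ cover $X$. By Sard's theorem we can choose them so that, for every set of indices $I$, the point $(R_i)_{i\in I}$ is a regular value of $(r_i)_{i\in I}$ on $\pi^{-1}\big(\bigcap_{i\in I}U_i\big)$. By compactness there is then $\delta>0$ with the following property: at each point, the differentials $dr_i$ for which $|r_i-R_i|\le\delta$ are linearly independent.

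Let $\lambda$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta,\infty)$, with positive derivative in between. Put $\lambda_j=\lambda(r_j-R_j)$, extended by $1$ outside $U_j$, and define
\[
f=\lambda_1+\lambda_1\lambda_2+\dots+\lambda_1\lambda_2\cdots\lambda_k .
\]
On $B_j$ we have $\lambda_j=0$, and so $f\le j-1$.

Let $x$ be a critical point of $f$, and let $j$ be the least index with $x\in B_j$. Both $\lambda_j$ and $d\lambda_j$ vanish at $x$, and $\lambda_i(x)>0$ for $i<j$. So at $x$ we have $df=\sum_{i<j}m_i\,d\lambda_i$ with all $m_i>0$. The nonzero terms of this sum are linearly independent, so there are none. Therefore $\lambda_i(x)=1$ for all $i<j$, and $f(x)=j-1$.

Now let $F(x,t)=f(x)+t^2$, and consider the graphs
\[
C_j=\{(x,s_j(x)):x\in B_j\},\qquad s_j=\sqrt{j-1-f}.
\]
We have $F=j-1$ on $C_j$, so these sets are disjoint. By the previous paragraph they contain all the critical points of $F$.

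They are also cellular. Extend $s_j$ continuously to $U_j$. Any neighborhood of $C_j$ contains a set $\{x\in B',\ |t-s_j(x)|<2\e\}$, where $B'$ is an open ball slightly larger than $B_j$. Choose a smooth function $s$ on $B'$ with $|s-s_j|<\e$. Then $\{x\in B',\ |t-s(x)|<\e\}$ is diffeomorphic to $B'\times(-\e,\e)$. It is therefore a chart, and it lies between $C_j$ and the given neighborhood. Apply Proposition \ref{merge} to $\G\times\R$.
\end{proof}

Thus a lower bound for $\Crit\G$ that remains valid for such stabilized functions can never exceed $\at\G$.

\subsection{The atlas bound is not always attained}
The last example rests on the complex $S^3\cup e^7$ of Berstein and Hilton \cite{BH}, which has category $2$ but is not a suspension. We also use the following theorem of Singhof \cite{Si}. Let $M$ be a closed, smooth, $s$-connected manifold of dimension $n\ge4$, with $\cat M\ge3$ and
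\[
\cat M\ge\frac{n+s+4}{2(s+1)} .
\]
Then $M$ is covered by $\cat M$ open sets diffeomorphic to $\R^n$.

\begin{theorem}\label{bundle}
Let $E$ be the principal $S^3$-bundle over $S^7$ whose clutching class $\alpha\in\pi_6(S^3)$ has order $3$. Then
\[
\cat E=\at E=3,\qquad \cell E=\Crit E=4 .
\]
\end{theorem}

\begin{proof}
We have $E\simeq S^3\cup_\alpha e^7\cup e^{10}$. The Hopf invariant of $\alpha$ lies in $\pi_6(S^5)=\Z_2$, so it vanishes. Hence $S^3\cup_\alpha e^7$ has category $2$ \cite{BH}, and $\cat E\le3$. The cup product of the generators in degrees $3$ and $7$ is nonzero, so $\cat E=3$. Singhof's theorem, with $n=10$ and $s=2$, gives $\at E=3$.

Pulling back the height function of $S^7$ and perturbing it near the two critical fibers, we get a Morse function with four critical points. By Theorem \ref{main} it remains to exclude a cellular decomposition of length $3$.

Suppose there is one. We use \v Cech cohomology with coefficients in $\F_3$. Cellular sets are acyclic, since they have arbitrarily small contractible neighborhoods. Put
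\[
M=W_1\cup W_2,\qquad A=C_1\cup C_2,\qquad Z=C_1\cap C_2 .
\]
The layer $W_3=C_3$ is an acyclic oriented manifold with boundary. By excision and Lefschetz duality, $H^i(E,M)=0$ for $i<10$. Since $W_1=C_1$, the complement $M\setminus A$ is homeomorphic to $H_2\times(0,1]$, whose compactly supported cohomology vanishes. Hence $H^*(M,A)=0$. Together with the Mayer-Vietoris sequence of $A$, this gives isomorphisms
\[
H^i(Z)\cong H^{i+1}(A)\cong H^{i+1}(E),\qquad 1\le i\le7,
\]
which commute with the Steenrod power $P^1$.

The operation $P^1$ detects $\alpha$, so it is nonzero on $H^3(E)$. Hence there is $x\in H^2(Z)$ with $x^3=P^1x\ne0$. But $x^2$ lies in $H^4(Z)\cong H^5(E)=0$, a contradiction.
\end{proof}

\end{document}
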